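# Relevant change points in high dimension – a short proof of the Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we revisit the test of Quanz and Dette (2025) for a practically significant change in the mean of a high-dimensional time series. Its validity rests on their main theorem, a Gaussian approximation of a sequential trimmed $U$-statistic evaluated at an estimated change point. We give a short proof of this theorem under weaker assumptions. Misclassified observations are absorbed into the noise, and the quadratic part of the statistic is bounded by the Cauchy–Schwarz inequality. The joint cumulant condition of the original theorem turns out to be unnecessary.

*MSC:* 62M10, 62G10, 60F17. *Keywords:* high-dimensional time series, relevant hypotheses, self-normalization, $U$-statistics.

## 1. Introduction

When many quantities are monitored over a long period, some of their means will almost certainly move, and the useful question is whether they have moved by much. For a change $\delta$ in the mean vector, this leads to a *relevant* null hypothesis, which states that a squared norm of $\delta$ is at most a threshold $\Delta>0$.

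Pivotal tests for such hypotheses were constructed by Dette, Kokot and Volgushev (2020) for functional time series. Li, Cai and Hu (2026) treat independent samples of growing dimension under a trace condition. Quanz and Dette (2025), henceforth [QD], allow for growing dimension, temporal dependence and an unknown change point at the same time. Like Wang and Shao (2020), they trim pairs of observations that are close in time.

The main result of [QD], their Theorem 4.4, approximates the resulting sequential statistic by $\lambda^3\mathbb B(\lambda)$, where $\mathbb B$ is a Brownian motion. The only proof known to us occupies Sections S2–S5 of their supplement. It involves a cumulant expansion of the trimmed quadratic form, a peeling argument for the change point estimator, and many estimates for boundary terms and misclassified observations.

**Our main contributions.** We prove this theorem in full, for every index set that it covers. As in [QD] and Dette et al. (2020), we split the statistic into a constant, a linear and a quadratic part. Three observations shorten the rest.

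1) *Misclassification is noise.* We rewrite the model with its jump at the estimated change point. The expansion is then exact, and it does not matter on which side of the true change point the estimate falls.

2) *Trimming removes short intervals.* Summing over the partners of one index gives a full sum minus a sum over a short interval. The short sums are negligible, by Cauchy–Schwarz in the quadratic part and by continuity of Brownian motion in the linear part.

3) *One inequality locates the change point.* Factoring a difference of two squared CUSUM norms bounds the estimation error by the noise in the direction of $\delta$.

The result on the level and consistency of the test (Theorem 4.5 of [QD]) follows. We use no lemma of [QD]. The only external inputs for the main theorem are the classical functional central limit theorem for scalar martingales and the standard passage from weak convergence to a coupling. All proofs are in the supplement below.

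## 2. Testing for relevant changes

### 2.1. Notations

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the unnormalized Euclidean norm and inner product. A subscript $A\subset\{1,\dots,p\}$ restricts a vector or matrix to the coordinates in $A$. Intervals of indices consist of integers. For a sequence of vectors $(x_j)$ and a finite interval $I$, let
$$x(I)=\sum_{j\in I}x_j,\qquad x^*(I)=\max\{\|x(J)\| : J\subset I\text{ an interval}\}.$$
Given a trimming parameter $m\ge0$, put $\mathcal P(I)=\{(i,j)\in I^2:|i-j|>m\}$. This set has $N(|I|)$ elements, where $N(a)=(a-m)_+(a-m-1)_+$.

### 2.2. Statistical model

Fix $\vartheta\in(0,1)$ and let $k_0=\lfloor n\vartheta\rfloor$. We observe
$$X_j=\mu+\delta\,\mathbf 1\{j>k_0\}+Y_j\in\mathbb R^p,\qquad j=1,\dots,n.$$
Here $\delta\ne0$, and $Y_j=f(\varepsilon_j,\varepsilon_{j-1},\dots)$ is centered and square integrable, with $(\varepsilon_j)_{j\in\mathbb Z}$ i.i.d. The objects $p,\mu,\delta,f,m$ and $A$ may depend on $n$. Errors that change at $k_0$ are covered by Remark 3.5(a).

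Let $\Sigma_h=\mathrm{Cov}(Y_0,Y_h)$, $\Gamma=\sum_{h\in\mathbb Z}\Sigma_h$ and $\bar\Gamma=\sum_{h\in\mathbb Z}|\Sigma_h|$, with absolute values taken entrywise. We abbreviate
$$\tau=\mathrm{tr}\,\bar\Gamma,\qquad \tau_A=\mathrm{tr}\,\bar\Gamma_A,\qquad s^2=\delta^\top\Sigma_0\delta,\qquad v^2=\delta_A^\top\Gamma_A\delta_A .$$
The statistic is standardized by $v$, so $v>0$ is understood.

### 2.3. Test procedure

The parameter of interest is $\theta_A=\|\delta_A\|^2/|A|$. The change point is estimated by a maximizer $\hat k$ of $\|C_k\|$ over $1\le k\le n$, where
$$C_k=\sum_{j\le k}X_j-\frac kn\sum_{j\le n}X_j .$$
For $\lambda\in[0,1]$, let $I_\lambda=(0,\lfloor\lambda\hat k\rfloor]$ and $J_\lambda=(\hat k,\hat k+\lfloor\lambda(n-\hat k)\rfloor]$. The statistic of [QD] is
$$T(\lambda)=\frac{1}{|A|N(\hat k)N(n-\hat k)}\sum_{(i,i')\in\mathcal P(I_\lambda)}\ \sum_{(j,j')\in\mathcal P(J_\lambda)}\langle X_{i,A}-X_{j,A},\,X_{i',A}-X_{j',A}\rangle .$$
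It is centered and scaled by means of
$$\Lambda_k(\lambda)=\frac{N(\lfloor\lambda k\rfloor)\,N(\lfloor\lambda(n-k)\rfloor)}{N(k)\,N(n-k)},\qquad \sigma=\frac{2v}{|A|\sqrt{\vartheta(1-\vartheta)}} .$$
We set $T$ and $\Lambda_k$ equal to zero when their denominators vanish.

Let $\nu$ be a probability measure on $[0,1]$ with $\nu((0,1))>0$, and let $\mathbb B$ be a standard Brownian motion. Define
$$V=\|T-\Lambda_{\hat k}T(1)\|_{L^2(\nu)},\qquad \mathbb V=\Big(\int\lambda^6(\mathbb B(\lambda)-\lambda\mathbb B(1))^2\,d\nu(\lambda)\Big)^{1/2}.$$
With $q$ the $(1-\alpha)$-quantile of $\mathbb B(1)/\mathbb V$, the hypothesis $H_0:\theta_A\le\Delta$ is rejected if
$$T(1)>\Delta+qV.\tag{2.1}$$

## 3. Main results

### 3.1. A weak invariance principle

For a vector $\xi$ with $\xi^\top\Gamma\xi>0$, let $z_j=\xi^\top Y_j/(\xi^\top\Gamma\xi)^{1/2}$ and $\mathcal F_j=\sigma(\varepsilon_i:i\le j)$. Like [QD], we use the martingale decomposition that goes back to Gordin (1969):
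$$G_j=\sum_{k\ge1}\mathbb E[z_{j+k}\mid\mathcal F_j],\qquad D_j=z_j+G_j-G_{j-1},\qquad \varphi_j=\mathbb E[D_j^2\mid\mathcal F_{j-1}].$$
The series is understood in $L^2$, and the $D_j$ are stationary martingale differences.

**Assumption 3.1.** For some $\gamma\in(0,1)$:

- (A1) $\mathrm{Var}(G_1)=O(n^{-\gamma})$;
- (A2) $\mathrm{Var}(\varphi_1)=O(n^{-\gamma/2})$;
- (A3) the fourth cumulant of $D_1$ is $O(1)$.

This is Assumption 4.1 of [QD] in scalar notation, required only for equal time indices.

**Theorem 3.1.** *Under Assumption 3.1 there are standard Brownian motions $W_n$, on an extension of the probability space, such that*
$$\sup_{0\le t\le1}\Big|n^{-1/2}\sum_{1\le j\le nt}z_j-W_n(t)\Big|=o_{\mathbb P}(1).$$

### 3.2. Statistical guarantees for the test

**Assumption 3.2.** With $w=\tau_A+s$:

- (H1) $\tau=O(\|\delta\|^2)$;
- (H2) $m=o(n)$ and $w\sqrt{m+1}\,\log^2n=o(v\sqrt n)$;
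- (H3) Assumption 3.1 holds for $z_j=\langle\delta_A,Y_{j,A}\rangle/v$.

These conditions follow from Assumption 4.3 of [QD]. The latter consists of a bound (C3) on the joint fourth cumulants of the series and of

- (C1) $\|\bar\Gamma_A\|_F^2=O(v^2)$, where $\|\cdot\|_F$ is the Frobenius norm;
- (C2) $\tau_A^2=O(\|\bar\Gamma_A\|_F^2)$;
- (C4) $\sum_{h=0}^m|\delta^\top\Sigma_h\delta|=O(v^2)$;
- (C5) $m\to\infty$ and $m^{3/2}=o(n)$;
- (C6) and (C7), which give (H1) and (H3) directly.

Indeed, (C1) and (C2) give $\tau_A=O(v)$, and the term $h=0$ in (C4) gives $s=O(v)$. Thus $w=O(v)$. By (C5), $\sqrt{m+1}=o(n^{1/3})$, and (H2) follows. Condition (C3) is not used.

**Theorem 3.2.** *Under (H1), the error $r=|\hat k-k_0|$ satisfies $r=O_{\mathbb P}(1)$ and $r\|\delta\|^2=O_{\mathbb P}(s)$.*

Bounded estimation errors are familiar from Bai (1994) and Ben Hariz, Wylie and Zhang (2007). The role of the noise in the direction of $\delta$ is known from functional data; see Aue, Rice and Sönmez (2018). We need the two bounds above to hold uniformly in the dimension.

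The main theorem follows. Its case $k=k_0$ contains Theorem 4.4 of [QD].

**Theorem 3.3.** *Under Assumption 3.2 there are standard Brownian motions $\mathbb B_n$, on an extension of the probability space, such that for both $k=k_0$ and $k=\hat k$*
$$\sup_{0\le\lambda\le1}\Big|\frac{\sqrt n}{\sigma}\big(T(\lambda)-\Lambda_k(\lambda)\theta_A\big)-\lambda^3\mathbb B_n(\lambda)\Big|=o_{\mathbb P}(1).$$

**Theorem 3.4.** *Under Assumption 3.2, the test (2.1) has asymptotic level $\alpha$. Its rejection probability tends to $0$, $\alpha$ or $1$ if $\sqrt n(\Delta-\theta_A)/\sigma$ tends to $\infty$, $0$ or $-\infty$, respectively.*

**Remark 3.5.**

(a) The model of [QD] permits two error processes, driven by the same innovations, before and after $k_0$. Their assumptions are phrased through a single covariance structure. Our proofs apply if both processes satisfy Assumption 3.2 with the same $v$. In Lemma S1.1, split each interval at $k_0$, which changes only the constant. In the proof of Theorem 3.1, join the two martingale difference sequences at $k_0$, which produces two telescoping sums in place of one.

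(b) Theorem 3.4 remains true if $A$ is replaced in (2.1) by a random set $\hat A$ with $\mathbb P(\hat A=A)\to1$. This is how [QD] obtain their sparsity adjusted test. Their results on support recovery and on uniform consistency are separate statements, which we do not reprove.

(c) Condition (H2) also relaxes (C2). For i.i.d. standard normal errors, $A=\{1,\dots,p\}$, $\|\delta\|^2\asymp p$ and $m=0$, it allows $p=o(n/\log^4n)$. In this example (C2) forces $p$ to be bounded.

(d) The proof in [QD] is written out for $A=\{1,\dots,p\}$. Its bound on the effect of $\hat k$ involves $\tau$, which (C1) and (C2) do not control for smaller sets. Theorem 3.2 replaces $\tau$ by $s$, and here we use (C4) as stated in [QD], with the full vector $\delta$. Restricting its left side to $A$ changes nothing if $A$ contains the support of $\delta$. For general $A$, it would make their theorem false; see Section S4.1.

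(e) Theorem 4.1 of [QD] states the rate $o_{\mathbb P}(n^{-\beta})$, $\beta<\gamma/4$, for the approximation in Theorem 3.1. The main theorem needs no rate. For completeness, Section S4.2 proves the rate $O_{\mathbb P}(n^{-\gamma/4})$.

---

# Supplement

## S1. Auxiliary results and a maximal inequality

We use two textbook facts.

**Martingale functional central limit theorem** (Billingsley, 1999, Theorem 18.2). For each $n$, let $(\zeta_{nj},\mathcal F_{nj})_{j\ge1}$ be square integrable martingale differences. Suppose that, for all $t,\epsilon>0$,
$$\sum_{j\le nt}\mathbb E[\zeta_{nj}^2\mid\mathcal F_{n,j-1}]\xrightarrow{\mathbb P}t,\qquad \sum_{j\le nt}\mathbb E[\zeta_{nj}^2\mathbf 1\{|\zeta_{nj}|\ge\epsilon\}]\to0 .$$
Then $t\mapsto\sum_{j\le nt}\zeta_{nj}$ converges weakly in $D[0,1]$ to Brownian motion.

**Coupling** (Skorokhod representation and transfer; Kallenberg, 2002, Theorems 4.30 and 6.10). If $Z_n$ converges weakly in $D[0,1]$ to Brownian motion, then an extension of the probability space carries Brownian motions $W_n$ with $\sup_{t\le1}|Z_n(t)-W_n(t)|=o_{\mathbb P}(1)$. The distance is the uniform one because the limit has continuous paths.

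The following lemma is the classical Rademacher–Menshov inequality.

**Lemma S1.1.** *For every nonempty finite interval $I$,*
$$\mathbb E\,Y^*(I)^2\le2\tau|I|(1+\log_2|I|)^2 .$$
*The same bound holds for $(Y_{j,A})$, with $\tau_A$ in place of $\tau$.*

*Proof.* For every interval $J$ we have $\mathbb E\|Y(J)\|^2=\sum_{i,j\in J}\mathrm{tr}\,\Sigma_{j-i}\le\tau|J|$. We may take $I=(0,|I|]$. The dyadic blocks $B=(i2^l,(i+1)2^l]\subset I$ have $\ell\le1+\log_2|I|$ different lengths. Each subinterval of $I$ is a disjoint union of such blocks, with at most two of each length. Hence $Y^*(I)^2\le2\ell\sum_B\|Y(B)\|^2$. Blocks of equal length are disjoint, so the last sum has mean at most $\ell\tau|I|$. ∎

## S2. Proof of the result in Section 3.1

Telescoping gives
$$\sum_{j=1}^kz_j=\sum_{j=1}^kD_j+G_0-G_k.\tag{S2.1}$$
Fix $n$, divide by $\sqrt k$ and let $k\to\infty$. Since $(z_j)$ has long-run variance one, comparing $L^2$-norms shows that $\mathbb ED_1^2=1$.

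Now (A2) gives $\mathbb E|\varphi_1-1|\to0$, and (A3) gives $\mathbb ED_1^4=O(1)$. For $\zeta_{nj}=D_j/\sqrt n$, these two facts imply the two conditions of the martingale functional central limit theorem. By (A1),
$$\mathbb E\max_{0\le k\le n}G_k^2\le(n+1)\mathbb EG_1^2=O(n^{1-\gamma}).\tag{S2.2}$$
Hence $t\mapsto n^{-1/2}\sum_{1\le j\le nt}z_j$ also converges weakly to Brownian motion. The coupling yields Theorem 3.1. ∎

## S3. Proofs of the results in Section 3.2

### S3.1. Proof of Theorem 3.2

Let $S_k=Y_1+\dots+Y_k$, and consider the weighted maximum of Hájek–Rényi type
$$\Xi=\max_{0\le k\le n,\ k\ne k_0}\frac{\|S_k-S_{k_0}\|}{|k-k_0|^{3/4}} .$$
If $2^{l-1}\le|k-k_0|<2^l$, the numerator is at most $Y^*((k_0-2^l,k_0+2^l])$. Lemma S1.1 therefore gives $\mathbb E\,\Xi^2\lesssim\tau\sum_{l\ge1}l^22^{-l/2}\lesssim\tau$. By (H1),
$$\Xi=O_{\mathbb P}(\|\delta\|),\qquad \max_{k\le n}\|S_k\|\le2n^{3/4}\Xi=o_{\mathbb P}(n\|\delta\|).$$

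We have $C_k=S_k-\frac knS_n-h_k\delta$, where $h_k=\min(k,k_0)-kk_0/n\ge0$ is a tent function with its peak at $k_0$. With $c=\vartheta(1-\vartheta)/2$ and $n$ large,
$$g:=h_{k_0}-h_{\hat k}\ge cr,\qquad H:=h_{k_0}+h_{\hat k}\ge cn .$$
Put $Z=S_{\hat k}-S_{k_0}$. Then we can write
$$C_{\hat k}-C_{k_0}=Z+g(\delta+u),\qquad C_{\hat k}+C_{k_0}=-H(\delta+u'),$$
where $\|u\|,\|u'\|\le4\max_k\|S_k\|/(cn)=o_{\mathbb P}(\|\delta\|)$. (Take $u=0$ if $r=0$.) The inner product of the two left sides is $\|C_{\hat k}\|^2-\|C_{k_0}\|^2\ge0$. Since $\|Z\|\le r^{3/4}\Xi\le r\Xi$, it follows that
$$g\langle\delta+u,\delta+u'\rangle\le|\langle\delta,Z\rangle|+r\,\Xi\,\|u'\| .$$
Here $\langle\delta+u,\delta+u'\rangle=(1+o_{\mathbb P}(1))\|\delta\|^2$ and $\Xi\|u'\|=o_{\mathbb P}(\|\delta\|^2)$. So, with probability tending to one,
$$\tfrac c2\,r\|\delta\|^2\le|\langle\delta,Z\rangle| .\tag{S3.1}$$

The right side is at most $r^{3/4}\Xi\|\delta\|$, which gives $r=O_{\mathbb P}(1)$. On the event $\{r\le K\}$, it is also at most $\sum_{|j-k_0|\le K}|\langle\delta,Y_j\rangle|$, whose mean is at most $(2K+1)s$. As $r=O_{\mathbb P}(1)$, this proves $r\|\delta\|^2=O_{\mathbb P}(s)$. ∎

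### S3.2. Proof of Theorem 3.3

Write $d=\delta_A$, $y_j=Y_{j,A}$, $a=|I_\lambda|$ and $b=|J_\lambda|$. All remainders below are uniform in $\lambda$. Since $r=O_{\mathbb P}(1)$ and $m=o(n)$,
$$\frac an=\lambda\vartheta+o_{\mathbb P}(1),\qquad \frac bn=\lambda(1-\vartheta)+o_{\mathbb P}(1),\qquad \max_{0\le l\le n}|N(l)-l^2|=o(n^2).\tag{S3.2}$$
In particular, we may work on an event of probability tending to one on which $N(\hat k)$ and $N(n-\hat k)$ exceed a fixed positive multiple of $n^2$.

**Step 1: an exact expansion.** Move the jump to $\hat k$ by writing
$$X_{j,A}=\mu_A+d\,\mathbf 1\{j>\hat k\}+e_j .$$
Then $e_j=y_j$, except at $r$ indices where $e_j=y_j\pm d$. By Theorem 3.2,
$$e^*(I)\le y^*(I)+r\|d\|,\qquad r\|d\|^2\le r^2\|d\|^2=O_{\mathbb P}(w).\tag{S3.3}$$
For an interval $I\subset[1,n]$, define
$$L(I)=\sum_{(i,j)\in\mathcal P(I)}e_i,\qquad Q(I)=\sum_{(i,j)\in\mathcal P(I)}\langle e_i,e_j\rangle .$$
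The summand of $T(\lambda)$ equals $\langle d+e_j-e_i,\ d+e_{j'}-e_{i'}\rangle$. Multiplying out gives
$$\begin{aligned}|A|N(\hat k)N(n-\hat k)\big(T(\lambda)-\Lambda_{\hat k}(\lambda)\theta_A\big)={}&2N(a)\langle d,L(J_\lambda)\rangle-2N(b)\langle d,L(I_\lambda)\rangle\\&+N(a)Q(J_\lambda)+N(b)Q(I_\lambda)-2\langle L(I_\lambda),L(J_\lambda)\rangle .\end{aligned}\tag{S3.4}$$
Let $U_j=[j-m,j+m]\cap[1,n]$. Summing first over $i$, we obtain
$$L(I)=|I|\,e(I)-\sum_{j\in I}e(I\cap U_j),\qquad Q(I)=\|e(I)\|^2-\sum_{j\in I}\langle e_j,e(I\cap U_j)\rangle .\tag{S3.5}$$

**Step 2: the quadratic terms.** Put
$$R=e^*([1,n])^2+\sum_{j=1}^n\|e_j\|\,e^*(U_j).$$
By (S3.5), $|Q(I)|\le R$ and $\|L(I)\|\le2n\sqrt R$ for every $I$. So the second line of (S3.4) is at most $10n^2R$ in absolute value. Lemma S1.1, Markov's inequality and (S3.3) give
$$e^*([1,n])^2=O_{\mathbb P}(nw\log^2n),\quad \sum_j\|e_j\|^2=O_{\mathbb P}(nw),\quad \sum_je^*(U_j)^2=O_{\mathbb P}\big(n(m+1)w\log^2n\big).$$
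By Cauchy–Schwarz and (H2),
$$R=O_{\mathbb P}\big(nw\sqrt{m+1}\,\log^2n\big)=o_{\mathbb P}(vn^{3/2}).$$
The second line of (S3.4) is therefore $o_{\mathbb P}(vn^{7/2})$.

**Step 3: the linear terms.** By (S3.3) and (H2), $r\|d\|^2=o_{\mathbb P}(v\sqrt n)$. Theorem 3.1 thus yields, uniformly in $0\le k\le l\le n$,
$$\frac{\langle d,e((k,l])\rangle}{v\sqrt n}=W_n(l/n)-W_n(k/n)+o_{\mathbb P}(1).$$
The paths of $W_n$ are uniformly continuous on $[0,1]$, and their law does not depend on $n$. Hence the right side is $o_{\mathbb P}(1)$ uniformly over intervals of length at most $2m+1$, which include all the $I\cap U_j$. The same continuity, together with (S3.2) and (S3.5), gives
$$\frac{\langle d,L(I_\lambda)\rangle}{vn^{3/2}}=\lambda\vartheta\,W_n^-(\lambda)+o_{\mathbb P}(1),\qquad \frac{\langle d,L(J_\lambda)\rangle}{vn^{3/2}}=\lambda(1-\vartheta)\,W_n^+(\lambda)+o_{\mathbb P}(1),$$
where $W_n^-(\lambda)=W_n(\lambda\vartheta)$ and $W_n^+(\lambda)=W_n(\vartheta+\lambda(1-\vartheta))-W_n(\vartheta)$. Inserting this and (S3.2) into (S3.4), we find
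$$\frac{\sqrt n}{\sigma}\big(T(\lambda)-\Lambda_{\hat k}(\lambda)\theta_A\big)=\lambda^3\mathbb B_n(\lambda)+o_{\mathbb P}(1),\qquad \mathbb B_n:=\sqrt{\vartheta(1-\vartheta)}\Big(\frac{W_n^+}{1-\vartheta}-\frac{W_n^-}{\vartheta}\Big).$$
The processes $W_n^-$ and $W_n^+$ are independent Brownian motions with variance parameters $\vartheta$ and $1-\vartheta$. So $\mathbb B_n$ is a standard Brownian motion, and the case $k=\hat k$ is proved.

**Step 4: the centering.** Replacing $\hat k$ by $k_0$ moves each of the four arguments of $N$ in $\Lambda_{\hat k}$ by at most $r$. The function $N$ is $2n$-Lipschitz on $[0,n]$, and both factors in the denominator are of order $n^2$. Hence $\sup_\lambda|\Lambda_{\hat k}-\Lambda_{k_0}|\lesssim r/n$, and
$$\frac{\sqrt n}{\sigma}\,\theta_A\sup_\lambda|\Lambda_{\hat k}(\lambda)-\Lambda_{k_0}(\lambda)|\lesssim\frac{r\|d\|^2}{v\sqrt n}=o_{\mathbb P}(1).$$
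This proves the case $k=k_0$. ∎

### S3.3. Proof of Theorem 3.4

Let $\zeta=\sqrt n\,(T-\Lambda_{\hat k}\theta_A)/\sigma$. With probability tending to one, $\Lambda_{\hat k}(1)=1$, and then $\sqrt n\,V/\sigma=\|\zeta-\Lambda_{\hat k}\zeta(1)\|_{L^2(\nu)}$. By (S3.2), $\Lambda_{\hat k}(\lambda)=\lambda^4+o_{\mathbb P}(1)$ uniformly. Theorem 3.3 now gives
$$\frac{\sqrt n}{\sigma}\big(T(1)-\theta_A-qV\big)\xrightarrow{d}\mathbb B(1)-q\mathbb V .$$
At each fixed $\lambda\in(0,1)$ the Brownian bridge is almost surely nonzero, so $\mathbb V>0$ almost surely by Fubini's theorem. Moreover, $\mathbb V$ is independent of $\mathbb B(1)$. The limit thus has a continuous distribution and is positive with probability $\alpha$. The test rejects exactly when the left side exceeds $\sqrt n(\Delta-\theta_A)/\sigma$, which is nonnegative under $H_0$. All assertions follow. ∎

## S4. Proofs of the statements in Remark 3.5

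Nothing in this section is used above.

### S4.1. Condition (C4) cannot be restricted to $A$

Let $p=2$, $A=\{1\}$, $\delta=(1,1)^\top$ and $m=\lfloor\sqrt n\rfloor$. Let the $Y_j$ be i.i.d. normal with covariance $\mathrm{diag}(n^{-2},1)$, so that $v=1/n$. Then (C1)–(C3) and (C5)–(C7) hold, and so does (C4) with its left side restricted to $A$.

We have
$$C_{k_0+1}-C_{k_0}=Y_{k_0+1}+\vartheta\delta+o_{\mathbb P}(1),\qquad (C_{k_0+1}+C_{k_0})/n=-2\vartheta(1-\vartheta)\delta+o_{\mathbb P}(1).$$
Taking the inner product shows that $\liminf\mathbb P(r\ge1)\ge\mathbb P(\mathcal N(0,1)<-2\vartheta)>0$.

Next, $\sum_j|e_j|=O_{\mathbb P}(1)$ by Theorem 3.2, and $y^*([1,n])=o_{\mathbb P}(1)$ by Lemma S1.1. Hence $R=O_{\mathbb P}(1)$ and $L(I)=|I|e(I)+O_{\mathbb P}(m)$. At $\lambda=1$, equation (S3.4) gives
$$n\big(T(1)-1\big)=-\frac{2(\hat k-k_0)_+}{\vartheta}-\frac{2(k_0-\hat k)_+}{1-\vartheta}+o_{\mathbb P}(1)\le-2r+o_{\mathbb P}(1).$$
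The conclusion of Theorem 3.3 would imply $T(1)-1=O_{\mathbb P}(n^{-3/2})$, so it fails here. ∎

### S4.2. The rate in Theorem 3.1

Adjoin independent symmetric signs $\pi_j$ to the filtration. Put $D_j'=D_j/\sqrt{\varphi_j}$ if $\varphi_j\ge1/2$, and $D_j'=\pi_j$ otherwise. These are martingale differences with conditional variance one and bounded fourth moments. The conditional variance of $D_j-D_j'$ is $(\sqrt{\varphi_j}-1)^2$ in the first case and $\varphi_j+1$ in the second. In both cases it is at most $6(\varphi_j-1)^2$. By Doob's inequality and (A2),
$$n^{-1/2}\max_{k\le n}\Big|\sum_{j=1}^k(D_j-D_j')\Big|=O_{\mathbb P}(n^{-\gamma/4}).$$

We now apply the Skorokhod embedding (Hall and Heyde, 1980, Theorem A.1), transferred to an extension of our space. It gives a Brownian motion $W$ and times $t_j\ge0$ with $\sum_{j=1}^kD_j'=W(t_1+\dots+t_k)$. Because the conditional variances equal one, the $t_j-1$ are martingale differences, and $\mathbb Et_j^2\lesssim\mathbb E(D_j')^4=O(1)$. Thus
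$$\max_{k\le n}\frac{|t_1+\dots+t_k-k|}{n}=O_{\mathbb P}(n^{-1/2}).$$
The Brownian motion $W_n(t)=W(nt)/\sqrt n$ is Hölder continuous of order $\gamma/2<1/2$ on $[0,2]$, with a constant that is $O_{\mathbb P}(1)$. Together with (S2.1) and (S2.2), this bounds the supremum in Theorem 3.1 by $O_{\mathbb P}(n^{-\gamma/4})$. ∎
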